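# The universal moduli space of $\mathbb Z/2\mathbb Z$ harmonic spinors with smooth branching locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article removes the non-degeneracy hypothesis from the theorem of He, Parker, and Walpuski on $\mathbb Z/2\mathbb Z$ harmonic spinors in dimension three. The spinors whose leading coefficient has zeros of orders $m_1,\dots,m_n$ form a tame Fréchet manifold, which is uniformly Fredholm of index $-1-\sum(6m_\alpha-1)$ over the parameter space. Zeros of infinite order occur only in infinite codimension. Both results also hold for the spin Dirac operator, with the metric as the only parameter.

## 1 Introduction

$\mathbb Z/2\mathbb Z$ harmonic spinors were introduced by Taubes [Tau14] to describe rescaled limits of diverging sequences in gauge theory. On a $3$–manifold they are expected to appear along walls in the space of parameters [DW21]. Takahashi [Tak15], Parker [Par23], and He, Parker, and Walpuski [HPW26] developed the deformation theory behind this picture. It rests on two hypotheses: the branching locus is smooth, and the spinor vanishes along it to order exactly $\frac12$. The present article dispenses with the second hypothesis. It also shows that, for the spin Dirac operator, varying the metric suffices for transversality. These problems are raised in [HPW26, Remark 1.4 and §4.3.3].

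Throughout, $X$ is a closed connected $3$–manifold and $S$ is a Euclidean vector bundle of rank $4$ which admits a Dirac bundle structure. As in [HPW26], $\mathbf{Met}$ is the space of Riemannian metrics and $\mathbf{Dir}$ is the space of Dirac bundle structures $\mathbf p=(g;\gamma,\nabla)$ on $S$. Let $\mathbf{Ram}$ be the space of ramified Euclidean line bundles $\mathfrak l$ whose branching locus $Z$ is a non-empty smooth link. The object of study is
$$
\mathbf{PHarm}:=\coprod_{(\mathbf p,[\mathfrak l])\in\mathbf{Dir}\times\mathbf{Ram}}
\{\Phi\in H^1\Gamma(X\setminus Z,S\otimes\mathfrak l)\setminus\{0\}: D^{\mathfrak l}_{\mathbf p}\Phi=0\}/\mathbb R^\times .
$$

If $t$ is a coordinate along $Z$ and $z$ is a complex normal coordinate, then every such spinor satisfies
$$\Phi=z^{1/2}B_\Phi(t)+O(|z|).$$
The **leading coefficient** $B_\Phi$ is a smooth section of a rank $4$ bundle over $Z$. Say that $\Phi$ has **type** $\mathbf m=(m_1,\dots,m_n)$, an unordered tuple of positive integers, if $B_\Phi$ has exactly $n$ zeros and these have orders $m_1,\dots,m_n$. Say that $\Phi$ has **type** $\infty$ if $B_\Phi$ has a zero of infinite order. Thus
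$$
\mathbf{PHarm}=\mathbf{PHarm}^\infty\sqcup\coprod_{\mathbf m}\mathbf{PHarm}^{\mathbf m},
$$
and the non-degenerate spinors are those of type $\varnothing$. Set
$$c(\mathbf m):=1+\sum_{\alpha=1}^n(6m_\alpha-1).$$

A tame smooth map is **uniformly Fredholm** of index $a-b$ if, in suitable charts, it is a map $\mathbf F\times\mathbb R^a\to\mathbf F\times\mathbb R^b$ which preserves the first component.

**Theorem 1.1.** *For every $\mathbf m$, the set $\mathbf{PHarm}^{\mathbf m}$ is a tame Fréchet manifold, and its projection to $\mathbf{Dir}$ is uniformly Fredholm of index $-c(\mathbf m)$.*

All of these manifolds are non-empty; see Remark 4.4.

**Theorem 1.2.** *The image of $\mathbf{PHarm}^\infty$ in $\mathbf{Dir}$ has infinite codimension; that is: for every closed manifold $Y$, the smooth maps $Y\to\mathbf{Dir}$ which avoid it form a comeagre set.*

A spin structure on $X$ assigns a Dirac operator $D_g$ to every metric $g$ [BG92]. This operator is $\mathbb H$–linear. Define $\mathbf{PHarm}_{\rm spin}$ as above, with $\mathbf{Met}$ in place of $\mathbf{Dir}$ and $\mathbb H^\times$ in place of $\mathbb R^\times$.

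**Theorem 1.3.** *Theorems 1.1 and 1.2 hold for $\mathbf{PHarm}_{\rm spin}\to\mathbf{Met}$, with the same indices.*

There are countably many types, so parametric transversality [HPW26, §4.1] gives the following.

**Corollary 1.4.** *Let $Y$ be a closed manifold. For a comeagre set of smooth maps $Y\to\mathbf{Dir}$, the pullback of $\mathbf{PHarm}$ is the union over $\mathbf m$ of manifolds of dimension $\dim Y-c(\mathbf m)$. The same holds for $Y\to\mathbf{Met}$ and $\mathbf{PHarm}_{\rm spin}$. In particular:*

1. *For a generic metric, the spin Dirac operator has no $\mathbb Z/2\mathbb Z$ harmonic spinor branched along a non-empty smooth link. The same is true for a generic $\mathbf p\in\mathbf{Dir}$.*
2. *In a generic family with at most five parameters, every such spinor is non-degenerate.* ∎

**Remark 1.5.** The case $\mathbf m=\varnothing$ of Theorem 1.1 is [HPW26, Theorem 1.1]; see also [Par23, Tak15]. He and Salm [HS26] study degenerate $\mathbb Z/2\mathbb Z$ harmonic $1$–forms whose order of vanishing is constant along each component of $Z$, and perturb them to non-degenerate ones. The analogous spinors have type $\infty$.

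**Remark 1.6.** A zero of order $m$ at an unspecified point imposes $4m-1$ conditions on $B_\Phi$. A further $2m$ conditions arise because moving $Z$ only produces residues which vanish to order $m$ at that point.

**Remark 1.7.** The smoothness of $Z$ remains a hypothesis. Taubes's conjecture that it holds generically (see [Par23, §1.1]) is not proved here. Li, Parise, and Zhang [LPZ26] establish smoothness near points of frequency $\frac12$, and [HMT23] treats the index theory of spinors branched along graphs.

Section 2 collects the linear theory, and Section 3 studies variations of the metric. Section 4 constructs the manifolds, building on the method of [Don21, HPW26]. Section 5 treats zeros of infinite order.

## 2 Dirac operators near the branching locus

### 2.1 Adapted charts

Over a coordinate ball, a Dirac bundle structure amounts to a metric and an $\mathrm{Sp}(1)$–connection, the **twisting connection**. In the spin case the latter is trivial. The Gram–Schmidt frame of the coordinates and a radial gauge identify $S$ with $\mathbb H$. Tangent vectors then act by left multiplication, the twisting connection acts by right multiplication, and $\langle a,b\rangle=\operatorname{Re}(a\bar b)$.

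Let $\Gamma(t)$ be an embedded arc. Complete its unit tangent $e_0$ to an orthonormal frame $e_0,e_1,e_2$ by Gram–Schmidt. Use the coordinates
$$(t,z)\mapsto\Gamma(t)+xe_1+ye_2,\qquad z=x+iy=re^{i\theta}.$$
Multiply the trivialisation on the left by a unit quaternion depending on $t$, so that $e_0,e_1,e_2$ act as $i,j,ji$. The result is the **adapted chart** of $\Gamma$. It depends pointwise in $t$ on $\Gamma$, $\Gamma'$, and $g\circ\Gamma$. In this chart
$$
D=\mathring D+P,\qquad \mathring D:=2j\partial_{\bar z},\qquad P=A_t\partial_t+A_x\partial_x+A_y\partial_y+A_0, \tag{2.1}
$$
where the coefficients are smooth and $A_x,A_y$ vanish at $z=0$. Thus $P$ involves only the **conormal** derivatives $\partial_t,r\partial_r,\partial_\theta$. The flat model is
$$D_0:=i\partial_t+\mathring D.$$

Since $\gamma$ orients $X$, the normal bundle of $Z$ is trivial, and (2.1) can be arranged on a whole tubular neighbourhood. Sections of $S\otimes\mathfrak l$ are then $\mathbb H$–valued functions which are antiperiodic in $\theta$. Let $\check S$ be $S|_Z$ twisted by the monodromy of $\mathfrak l$ along $Z$. Left multiplication by $i$ makes it a complex bundle of rank two.

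### 2.2 The leading coefficient

Let $H^a_b$ be the space of spinors with $a$ conormal derivatives in $L^2$. Fix a cut-off function $\chi(r)$ equal to one near $Z$. For $\nu\in\mathbb Z$ define the tame Fréchet spaces
$$
F^\nu:=r^{\nu+1}H_b^\infty,\qquad E^\nu:=\chi z^{\nu-1/2}\Gamma(\check S)\oplus F^\nu .
$$
Near $Z$, with $\tau=\log r$, the space $F^\nu$ is $e^{\nu\tau}H^\infty(dt\,d\tau\,d\theta)$. Hence its elements are $O(r^\nu)$, as are their conormal derivatives, and $C_c^\infty(X\setminus Z)$ is dense in it. The coefficient of $z^{-1/2}$ in $\phi\in E^0$ is the **residue** $\operatorname{res}\phi$.

**Lemma 2.2.**

1. *There is a tame linear map $Q_\nu\colon F^{\nu-1}\to F^\nu$, acting on each normal disc separately, with $\mathring DQ_\nu=1$ near $Z$.*
2. *$E^\nu=\{\phi\in F^{\nu-1}:D\phi\in F^{\nu-1}\}$, with tamely equivalent norms. The same holds for $\mathring D$ on a single normal disc.*

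*Proof.* One has $2\partial_{\bar z}=e^{-\tau+i\theta}(\partial_\tau+i\partial_\theta)$. After conjugation by $e^{\nu\tau}$, the second factor acts on $e^{i\varsigma\tau+i\lambda\theta}$ by $i\varsigma+\nu-\lambda$. This has modulus at least $\frac12$, since $\lambda\in\mathbb Z+\frac12$. Therefore $\mathring D$ has an inverse $\mathring D_\nu^{-1}\colon e^{(\nu-1)\tau}H^\infty\to e^{\nu\tau}H^\infty$ on the whole cylinder. Set $Q_\nu:=\chi\mathring D^{-1}_\nu\chi$.

The operator $P$ preserves $F^{\nu-1}$, so $D$ maps $E^\nu$ to $F^{\nu-1}$. Conversely, suppose $\phi,D\phi\in F^{\nu-1}$. Then $\chi\phi-\mathring D_\nu^{-1}\mathring D(\chi\phi)$ is holomorphic in $z$ and lies in $e^{(\nu-1)\tau}H^\infty+e^{\nu\tau}H^\infty$. The only half-integer power of $z$ in this space is $z^{\nu-1/2}$. ∎

Write $Q:=Q_0$. By (2.1), $1-DQ$ maps $F^{-1}$ to $F^0$. The space $E^0$ is the space $H_a^\infty$ of [BW25, HPW26].

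### 2.3 Residue conditions

For a complex line subbundle $V\subseteq\check S$, set $E^0_V:=\operatorname{res}^{-1}\Gamma(V)$. A tame smooth family of linear maps $L$ is **uniformly Fredholm** if, locally, it has a finite rank thickening $\left(\begin{smallmatrix}L&\iota\\ \pi&0\end{smallmatrix}\right)$ with a tame smooth family of inverses.

**Theorem 2.3** ([BW25]; [HPW26, §§2.4, 3.6, 4.3.2]).

1. *On the domain of those $\phi\in L^2$ with $D\phi\in L^2$ and residue in $V$, the operator $D$ is self-adjoint and Fredholm. If $\phi$ lies in this domain and $D\phi\in H^a_b$, then $\phi\in H_b^{a+1}$ and*
$$\|\phi\|_{H_b^{a+1}}\lesssim\|D\phi\|_{H^a_b}+\|\phi\|_{L^2}.$$
2. *If $\mathbf p$, $V$, and a term $\mathfrak a$ of order zero vary in a tame smooth family, then $D+\mathfrak a\colon E^0_V\to F^{-1}$ is uniformly Fredholm of index zero. The image of $\iota$ can be taken to be supported away from $Z$.*

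Part (1) localises by means of cut-off functions. A harmonic spinor in $H^1$ has zero residue. Hence it lies in $F^0$, and by Lemma 2.2 in $E^1$. This defines $B_\Phi$.

Set $\Omega_R:=\{|t|<R,\ r<R\}$ and $\|\phi\|_R:=\|\phi(R\,\cdot)\|_{L^2(\Omega_1)}$.

**Lemma 2.4.** *Let $M\in\mathbb N$. Let $D$ be a Dirac operator of the form (2.1) on $\Omega_2$. Suppose that $D$ is sufficiently close to $D_0$, and $V$ to a constant line, in $C^{M+1}$. Then the following hold with uniform constants, for $a\le M$.*

1. *There is a linear map $G\colon F^{-1}(\Omega_2)\to E_V^0(\Omega_1)$ with $DG=1$ on $\Omega_1$ and $\|G\psi\|_{H_b^{a+1}}\lesssim\|\psi\|_{H_b^a}$.*
2. *Every $\phi\in E^0_V(\Omega_2)$ satisfies $\|\phi\|_{H_b^{a+1}(\Omega_1)}\lesssim\|D\phi\|_{H_b^a(\Omega_2)}+\|\phi\|_{L^2(\Omega_2)}$.*
3. *If, in addition, $D\phi=0$ and $\|\phi\|_{L^2}\le1$, then on $\Omega_1$*
$$r^{1/2}\phi=\sum_{0\le c\le b\le k+1}r^b(\log r)^c\,\phi_{bc}(t,\theta)+O(r^{k+3/2}),\qquad\|\phi_{bc}\|_{C^{M-c_k}}\lesssim1 .$$
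*Here $c_k$ depends only on $k$, and $M\ge c_k$ is assumed.*

*The same is true for any other pair of nested cylinders.*

*Proof.* Right multiplication by a unit quaternion depending on $t$ makes $V$ constant. Embed the flat model in a closed manifold and apply Theorem 2.3. By unique continuation, the cokernel is spanned by spinors supported outside the cylinder. This gives (1) and (2) for $D_0$. Since $D-D_0\colon H_b^{a+1}\to H_b^a$ is small, a Neumann series and absorption give them for $D$.

For (3), start from $\phi\in z^{-1/2}\operatorname{res}\phi+F^0$ and expand the coefficients of $P$ in powers of $r$. Solve away each term $r^{b-3/2}(\log r)^cf(t,\theta)$ of $P\phi$ by Fourier series in $\theta$. This raises the power of the logarithm by at most one. Then apply Lemma 2.2 to the remainder. Each of the $k+1$ rounds costs a fixed number of derivatives. ∎

Finally, Almgren's frequency function is almost monotone for $\mathbb Z/2\mathbb Z$ harmonic spinors [Tau14, §3], [LPZ26, §2.5]. Consequently, for every non-zero local $\mathbb Z/2\mathbb Z$ harmonic spinor and every point of $Z$, there is a $\nu\in\mathbb N$ such that
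$$
\|\Phi\|_{R'}\lesssim (R'/R)^\nu\|\Phi\|_R\quad\text{and}\quad\|\Phi\|_R\gtrsim R^\nu\qquad\text{for all small }R\le R'. \tag{2.5}
$$

## 3 The stress-energy tensor

Define the symmetric tensor $T_{\Phi,\kappa}$ by
$$-4T_{\Phi,\kappa}(v,v):=\langle\gamma(v)\nabla_v\Phi,\kappa\rangle+\langle\gamma(v)\nabla_v\kappa,\Phi\rangle .$$
By [BG92], a variation $h$ of the metric with fixed twisting connection changes $D$, up to gauge, by
$$D_h=-\tfrac12\sum h(e_a,e_b)\gamma(e_a)\nabla_{e_b}+\tfrac14\gamma(d\operatorname{tr}h-\operatorname{div}h).$$
For harmonic $\Phi$ and $\kappa$, and $h$ compactly supported away from $Z$, integration by parts gives
$$\langle D_h\Phi,\kappa\rangle_{L^2}=\int\langle h,T_{\Phi,\kappa}\rangle; \tag{3.1}$$
cf. [Mai97] and [HPW26, §4.3.3].

### 3.1 The Petri condition

**Proposition 3.2.** *Let $D$ be a spin Dirac operator. Let $\Phi\in E^1$ and $\kappa\in E^0$ be harmonic near an arc of $Z$ on which $B_\Phi$ has no zeros. If $T_{\Phi,\kappa}=0$, then $\kappa=\Phi u$ for a constant $u\in\operatorname{Im}\mathbb H$.*

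The proof uses the following computation.

**Lemma 3.3.** *Let $\lambda,\mu\in\mathbb Z+\frac12$ with $\lambda>0$. Suppose that $\Phi\in z^\lambda B+F^{\lambda+1/2}$ with $B$ nowhere zero, that $\kappa\in z^\mu b+F^{\mu+1/2}$, and that $T_{\Phi,\kappa}=0$. If $\mu\neq\lambda$, then $b=0$. If $\mu=\lambda$, then $\langle b,B\rangle=0$.*

*Proof.* Let $t$ be arc length and set $W:=z^\mu b\bar B\bar z^\lambda$. Evaluate $-4T$ on $v=\tau\partial_t+cz$, where $\tau\in\mathbb R$ and $c\in\mathbb C$. Here $\gamma(v)=i\tau+jcz$ to leading order. The leading terms of the coefficients of $\tau^0$ and $\tau^1$ are
$$(\mu-\lambda)\operatorname{Re}(jc^2zW)\qquad\text{and}\qquad\operatorname{Re}\big(i(\mu c-\lambda\bar c)W\big).$$
Both vanish for every $c$. Hence $(\mu-\lambda)\operatorname{Im}W=0$ and $(\mu+\lambda)\operatorname{Re}W=0$. This settles the case $\mu=\lambda$.

Write $b\bar B=b_0+jb_1$ with $b_0,b_1\in\mathbb C$. Then
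$$W=r^{\lambda+\mu}\big(e^{i(\mu-\lambda)\theta}b_0+je^{-i(\mu+\lambda)\theta}b_1\big).$$
If $\mu\ne\lambda$, this is real for every $\theta$ only if $b=0$. ∎

*Proof of Proposition 3.2.* Write $B=B_\Phi$ and let $t$ be arc length. By Lemma 3.3, $\operatorname{res}\kappa=0$, so $\kappa\in E^1$. By the same lemma, $B_\kappa=Bu(t)$ with $u(t)\in\operatorname{Im}\mathbb H$.

Set $\kappa_1:=\kappa-\Phi u\in F^1$. Then $D\kappa_1\in-iz^{1/2}Bu'+F^1$. By Lemma 2.2,
$$\kappa_1\in\tfrac13\bar z^{3/2}jiBu'+z^{3/2}b+F^2$$
for some $b(t)$. Write $Bu'\bar B=i\alpha+j\beta$ with $\alpha\in\mathbb R$ and $\beta\in\mathbb C$.

Evaluate $-4T_{\Phi,\kappa}$ on $v=\tau\partial_t+r\partial_r$. Right multiplication by $u$ is skew-adjoint, so $\Phi u$ contributes only $\tau\langle\gamma(v)\Phi u',\Phi\rangle$. The coefficient of $\tau^2$ is $-\alpha r+O(r^{3/2})$; hence $\alpha=0$. Up to $O(r^{5/2})$, the coefficient of $\tau$ is then
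$$
-\operatorname{Re}(\beta\bar z^2)+\big(\tfrac32-\tfrac12\big)\operatorname{Re}(i\kappa_1\bar\Phi)
=-\tfrac43\operatorname{Re}(\beta\bar z^2)+r\operatorname{Re}(izb\bar B).
$$
The two terms on the right have different frequencies in $\theta$. Hence $\beta=0$, and $u$ is constant.

It follows that $\kappa_1$ is harmonic and $T_{\Phi,\kappa_1}=0$. By Lemmas 2.2 and 3.3 and induction, $\kappa_1\in F^\nu$ for every $\nu$. By (2.5), $\kappa_1=0$. ∎

### 3.2 Oscillating metrics in the flat model

Let $\mathcal K$ be the space of spinors on $\mathbb R\times\mathbb C$ of the form
$$\kappa=z^{-1/2}\int_0^\infty e^{-\omega r}e^{ji\,\omega t}c(\omega)\,d\omega,\qquad c\in C_c^\infty((0,\infty),\mathbb H).$$
They satisfy $D_0\kappa=0$, because $D_0(z^{-1/2}A(t,r))=z^{-1/2}(i\partial_t+j\partial_r)A$. They decay rapidly at infinity. Moreover, $\mathcal K$ is invariant under translation in $t$, and $\partial_t\mathcal K=\mathcal K$.

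**Lemma 3.4.** *Let $\nu\in\mathbb N$. Consider the non-zero solutions $\Psi\in F^0_{\rm loc}$ of $D_0\Psi=0$ on $\mathbb R\times\mathbb C$ with $\|\Psi\|_L=O(L^\nu)$ as $L\to\infty$.*

1. *Every such $\Psi$ is a polynomial of degree at most $\nu$ in $t$.*
2. *There is a finite sum $h=\sum_\alpha h_\alpha\cos(\xi_\alpha(\cdot)+\varphi_\alpha)$, with constant symmetric tensors $h_\alpha$ and covectors $\xi_\alpha$, such that every such $\Psi$ satisfies $\int\langle h,T_{\Psi,\kappa}\rangle\ne0$ for some $\kappa\in\mathcal K$. This holds for all phases $\varphi_\alpha$, and persists under small changes of the $h_\alpha$ and $\xi_\alpha$.*

*Proof.* Lemma 2.4, rescaled to $\Omega_L$, gives $|\partial_t^{\nu+1}\Psi|\lesssim L^{-1/2}r^{-1/2}$. This proves (1). The top coefficient $\Psi_{\rm top}$ is $z^{1/2}$ times a non-zero polynomial in $z$ of degree at most $\nu$.

Let $\kappa\in\mathcal K$ be non-zero. The tensor $T_{\Psi_{\rm top},\kappa}$ is integrable, and it is non-zero by Lemma 3.3. Hence its Fourier transform satisfies
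$$\langle h_\alpha,\widehat T_{\Psi_{\rm top},\kappa}(\xi_\alpha)\rangle\neq0 \tag{3.5}$$
for some pair $(h_\alpha,\xi_\alpha)$. This condition is open, and the normalised $\Psi_{\rm top}$ range over a compact set. So finitely many pairs suffice. Choose them such that the numbers $\omega_\alpha:=\xi_\alpha(\partial_t)$ are positive and distinct.

Translating $\kappa$ by $\tau$ turns $\int\langle h,T_{\Psi,\kappa}\rangle$ into $\sum_\alpha\operatorname{Re}(e^{i(\omega_\alpha\tau+\varphi_\alpha)}q_\alpha(\tau))$. Here $q_\alpha$ is a polynomial which has the left-hand side of (3.5) among its coefficients. This sum does not vanish identically in $\tau$. ∎

## 4 The construction of the tame Fréchet manifold structures

### 4.1 The implicit function theorem

Dividing by $B_\Phi$ loses derivatives when $B_\Phi$ has zeros. For this reason the perturbation argument of [HPW26, §4.3.1] is replaced by the following form of the Nash–Moser theorem.

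**Theorem 4.1** ([Ham82, Part III, §3.3]). *Let $\mathcal F(\mathbf x,\mathbf p)$ be a tame smooth map between open subsets of tame Fréchet spaces which vanishes at $(\mathbf x_0,\mathbf p_0)$. Suppose that $\partial_{\mathbf x}\mathcal F=L+\mathcal Q(\mathcal F,-)$, where $L$ has a tame smooth family of inverses and $\mathcal Q$ is a tame smooth family of bilinear maps. Then, near $(\mathbf x_0,\mathbf p_0)$, the zero set of $\mathcal F$ is the graph of a tame smooth map $\mathbf p\mapsto\mathbf x$.*

**Lemma 4.2.** *Uniformly Fredholm families are closed under composition, and the index is additive. If a thickening of such a family is bijective at one point, then it has a tame smooth family of inverses nearby.*

*Proof.* A uniformly Fredholm family $L$ has a tame smooth parametrix $G$ whose error terms factor through a finite-dimensional space. Having such a parametrix is preserved by compositions and thickenings.

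Suppose that $L$ has such a parametrix and is bijective at $\mathbf x_0$. After adding a constant finite rank operator to $G$, one has $LG=1+\alpha\beta$, where $\alpha\beta$ is such a factorisation and vanishes at $\mathbf x_0$. The matrix $1+\beta\alpha$ is invertible near $\mathbf x_0$, and $(1+\alpha\beta)^{-1}=1-\alpha(1+\beta\alpha)^{-1}\beta$. The same applies to $GL$. This proves the second assertion. The first follows, since every Fredholm operator has a bijective thickening. ∎

### 4.2 Spinors of finite type

*Proof of Theorem 1.1 and of its spin version.* The proof has five steps.

Let $\mathbf{Par}:=\mathbf{Dir}$. In the spin case, let instead $\mathbf{Par}:=\mathbf{Met}\times\operatorname{Im}\mathbb H$, with the operator $\Phi\mapsto D_g\Phi+\Phi u$. The parameter $u$ creates no new solutions. Indeed, $\langle D_g\Phi,\Phi u\rangle_{L^2}=0$ for $\Phi\in H^1$, so a non-zero solution has $u=0$.

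Fix a solution $(\mathbf p_0,[\mathfrak l_0];\Phi_0)$ of type $\mathbf m$, and adapted coordinates along its branching locus $Z_0$.

**Step 1.** *Charts.*

A link near $Z_0$ is the graph of some $v\in C^\infty(Z_0,\mathbb C)$. Let $e_1,e_2$ be its Gram–Schmidt normal frame with respect to $\mathbf p$. Consider the diffeomorphism
$$(t,z)\mapsto(t,z)+\chi\cdot\big((0,v)+x(e_1-\partial_x)+y(e_2-\partial_y)\big),$$
and lift it to $S$ by parallel transport along segments.

Along $Z_0$, the pulled back Clifford multiplication $\gamma$ by normal vectors is intertwined with the original one $\gamma_0$ by the orthogonal part of $\frac14\sum_{I\subseteq\{1,2\}}\gamma(e_I)\gamma_0(e_I)^{-1}$. Extend this intertwiner by cutting off its logarithm, and compose it with the lift. The result is a local uniformiser in the sense of [HPW26, §3.4]. It depends on $v$ locally in $t$. The pulled back operator $D=D_{\mathbf p,v}$ has the form (2.1) along $Z_0$.

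For $\mathbf t=(t_\alpha)$ near the zeros of $B_{\Phi_0}$, choose functions $q_{\mathbf t}\in C^\infty(Z_0,\mathbb C)$, depending smoothly on $\mathbf t$, which equal $(t-t_\alpha)^{m_\alpha}$ near $t_\alpha$ and have no other zeros. By Rolle's theorem, a section close to $B_{\Phi_0}$ has at most $m_\alpha$ zeros near $t_\alpha$, counted with multiplicity. Therefore the nearby sections of type $\mathbf m$ are exactly the $q_{\mathbf t}C$ with $C$ nowhere zero. By Taylor's formula, they form a tame submanifold of $\Gamma(\check S)$ of codimension $\sum(4m_\alpha-1)$, with coordinates $(\mathbf t,C)$.

The equation to be solved for $\mathbf x=(v,\mathbf t,C,\phi)$, with $\phi\in F^1$, is
$$\mathcal F(\mathbf x,\mathbf p):=D_{\mathbf p,v}\Phi=0\in F^0,\qquad\Phi:=\chi z^{1/2}q_{\mathbf t}C+\phi .$$
The line bundle $V:=\mathbb C\cdot C$ is smooth, even at the zeros of $B_\Phi$.

**Step 2.** *The linearisation is uniformly Fredholm up to a quadratic error.*

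A variation of $v$ changes $D$ by $[\mathcal L,D]$. Here $\mathcal L=\nabla_w+(\text{order zero})$ is the variation of the uniformiser. The normal part $\mathsf v$ of $w|_{Z_0}$ is related to $\dot v$ by a pointwise isomorphism, so it can serve as the variable. Set
$$\Theta(\mathsf v,\dot\Phi):=\dot\Phi-\mathcal L\Phi+Q\mathcal L\mathcal F .$$
Then
$$\partial_{\mathbf x}\mathcal F=D\dot\Phi+[\mathcal L,D]\Phi=D\Theta+(1-DQ)\mathcal L\mathcal F. \tag{4.3}$$
The last term is tame, bilinear in $(\mathcal F,\mathsf v)$, and takes values in $F^0$. Set $L:=D\Theta$.

By (4.3), $\Theta$ takes values in $\mathcal D:=\{\xi\in E^0_V:D\xi\in F^0\}$, and $\operatorname{res}\Theta=-\frac12\mathsf vq_{\mathbf t}C$. By Lemma 2.2, the spaces $\mathcal D$ are trivialised by
$$C^\infty(Z_0,\mathbb C)\oplus E^1\ni(f,\psi)\mapsto(1-QD)(\chi z^{-1/2}fC)+\psi .$$
Now $L$ is a composition of three uniformly Fredholm families:

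- The map $\dot{\mathbf x}\mapsto(\mathsf v,\dot\Phi)\in C^\infty(Z_0,\mathbb C)\oplus E^1$ has index $-\sum(4m_\alpha-1)$, by Step 1.
- The map $\Theta$ is triangular in the trivialisation, with diagonal entries $-\frac12q_{\mathbf t}$ and $1$. By division with remainder, it has index $-\sum2m_\alpha$.
- The map $D\colon\mathcal D\to F^0$ has index zero. Indeed, the thickening from Theorem 2.3 restricts to these spaces, because $\iota$ takes values in $F^0$.

Thus $L$ is uniformly Fredholm of index $1-c(\mathbf m)$.

**Step 3.** *Elements of the cokernel are regular away from the zeros of $B_\Phi$.*

Work at the given solution, and let $\lambda\in(F^0)^*$ annihilate $\operatorname{im}L$. Let $\Delta$ be the union of the normal discs through the $t_\alpha$.

Suppose that $\xi\in\mathcal D$ vanishes near $\Delta$. Then $\operatorname{res}\xi=-\frac12\mathsf vB_\Phi$ for some $\mathsf v$ which vanishes near the $t_\alpha$, and $\dot\Phi:=\xi+\mathcal L\Phi\in E^1$ vanishes near $\Delta$. Hence $D\xi\in\operatorname{im}L$ and $\lambda(D\xi)=0$. In particular, $\lambda$ is represented on $C_c^\infty(X\setminus Z_0)$ by a smooth harmonic spinor $\kappa$. By density, $\kappa$ determines $\lambda$.

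Let $\Omega$ be the tube over an arc whose closure contains no $t_\alpha$. Let $\chi_1$ be a cut-off function which equals one near $\Delta$ and vanishes near $\bar\Omega$. Write $\psi\in C_c^\infty(\Omega\setminus Z_0)$ as $D\xi+\iota o$, with $\xi\in\mathcal D$ and $\|\xi\|_{L^2}+|o|\lesssim\|\psi\|_{L^2}$. The spinor
$$\xi':=\chi_1\xi-Q[D,\chi_1]\xi\in\mathcal D$$
agrees with $\xi$ near $\Delta$. By interior estimates, every seminorm of $D\xi'\in F^0$ is $\lesssim\|\psi\|_{L^2}$. Therefore
$$|\lambda(\psi)|=|\lambda(D\xi')+\lambda(\iota o)|\lesssim\|\psi\|_{L^2};$$
that is: $\kappa\in L^2(\Omega)$.

Every $\xi\in E^0_V$ supported in $\Omega$ is the sum of $\xi-QD\xi\in\mathcal D$ and $QD\xi\in F^0$. The second summand is a limit in $H^1$ of spinors supported away from $Z_0$. Hence $\langle\kappa,D\xi\rangle_{L^2}=0$. By Theorem 2.3 (1), $\kappa$ lies locally in $E^0$ on $\Omega$.

**Step 4.** *Transversality.*

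Suppose that $\lambda$ also annihilates $\operatorname{im}\partial_{\mathbf p}\mathcal F$.

If $\mathbf{Par}=\mathbf{Dir}$, vary the twisting connection. Wherever $\Phi\ne0$, the expression $\sum\gamma(e_a)\Phi A_a$ with $A_a\in\operatorname{Im}\mathbb H$ takes every value. So $\kappa$ vanishes on an open set, and hence everywhere.

In the spin case, (3.1) gives $T_{\Phi,\kappa}=0$. By Step 3, Proposition 3.2, and unique continuation, $\kappa=\Phi u$ on $X\setminus Z_0$ for some $u\in\operatorname{Im}\mathbb H$. Varying the parameter in $\operatorname{Im}\mathbb H$ gives $\|\Phi u\|_{L^2}=0$.

In both cases, $\lambda=0$.

**Step 5.** *Conclusion.*

By Step 4, a chart of $\mathbf{Par}$ splits as $P'\times P_0$, with $P_0$ finite-dimensional, such that $(L,\partial_{P_0}\mathcal F)$ is surjective at the given solution. In the spin case, include $\operatorname{Im}\mathbb H$ in $P_0$. The kernel has dimension $a=\dim P_0+1-c(\mathbf m)$. Choose a continuous linear map $\pi$ to $\mathbb R^a$ which is bijective on it.

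By (4.3) and Lemma 4.2, Theorem 4.1 applies to the equations $\mathcal F=0$ and $\pi(\mathbf x,p_0)=y$, with parameters $(p',y)$. Thus $(p',y)$ is a chart on the space of solutions, and the projection to $\mathbf{Par}$ is
$$(p',y)\mapsto(p',p_0(p',y)).$$
These charts are compatible, since changes of uniformiser act tamely and smoothly [HPW26, §3.4].

Let $\mathbb K=\mathbb R$, or $\mathbb K=\mathbb H$ in the spin case. Choose a point $x_1$ outside the tube with $\Phi_0(x_1)\ne0$. Include the $\mathbb K$–valued inner product of $\Phi(x_1)$ with $\Phi_0(x_1)$ among the components of $\pi$. Fixing these components gives a slice for the action of $\mathbb K^\times$. The index of the quotient is $(1-c(\mathbf m))-1$ over $\mathbf{Dir}$, and $(1-c(\mathbf m))+3-4$ over $\mathbf{Met}$. ∎

**Remark 4.4.** To see that $\mathbf{PHarm}^{\mathbf m}$ is non-empty, fix $[\mathfrak l]\in\mathbf{Ram}$. Choose $\mathbf p$ flat near $Z$, such that $\check S$ is trivial and $D=D_0$ there. Separation of variables gives a harmonic spinor $\Phi$ near $Z$ for which $B_\Phi$ is any prescribed trigonometric polynomial. Take $\prod(e^{it}-e^{it_\alpha})^{m_\alpha}$ on one component and $1$ on the others.

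By Sard's theorem, adding $z^{3/2}b$ for a generic $b\in\mathbb H$ removes all zeros off $Z$. Since $\operatorname{rk}S>\dim X$, the spinor extends from a smaller tube to $X\setminus Z$ without zeros. Then $D\Phi$ is supported away from $Z$, and a change of the twisting connection cancels it, as in Step 4.

## 5 Zeros of infinite order

This section proves Theorem 1.2 and its spin version. The argument is local and perturbs only the metric. A **flat point** is a zero of infinite order of $B_\Phi$, where $\Phi$ is a non-zero local $\mathbb Z/2\mathbb Z$ harmonic spinor with smooth branching locus.

The proof is a Baire category argument, in the spirit of Lewy [Lew57]. Such an argument supplies bounds on only finitely many derivatives of $Z$. On the other hand, it permits only perturbations which are small in $C^m$, for some much larger $m$. A Campanato-type iteration bridges this gap. It makes the flatness uniform up to an order beyond $m$, and an oscillating perturbation then yields a contradiction.

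### 5.1 Bounded families of flat points

**Lemma 5.1.** *In the adapted chart of $Z$ centred at a flat point, there are integers $k\geq1$ and $\ell\ge0$, and a smooth function $C$ with $C(0)\ne0$, such that for every $N$*
$$\Phi=z^{k+1/2}t^\ell C(t)+O(r^{k+1}+|t|^N).$$

*Proof.* Set $\phi_a:=\partial_t^a\Phi|_{t=0}$. By flatness, every $\phi_a$ lies in $F^1$ on the normal disc. By (2.5), there is a largest $k$ such that every $\phi_a$ lies in $F^k$. Differentiating $\mathring D\Phi=-P\Phi$ shows that $\mathring D\phi_a\in F^k$. Therefore $\phi_a\in z^{k+1/2}b_a+F^{k+1}$, and not all $b_a$ vanish. Choose $t^\ell C$ with Taylor series $\sum b_at^a/a!$ and apply Taylor's theorem in $t$. ∎

Fix $k$ and $\ell$, and set
$$\sigma:=\frac1{2k+5},\qquad\varepsilon:=\frac{\sigma}{k+3},\qquad s=s(n):=(k+1+\sigma-\varepsilon)n .$$
In this section $n$ is a real number. The constants $K$ and $n_0\geq\ell/\varepsilon$ below are large and depend only on $k$ and $\ell$.

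Consider a family of flat points $x_0$ in a fixed coordinate ball, with $Z$ parametrised as $x_0+(t,f(t))$. A constant rescaling of $t$, suppressed in the notation, makes $Z'(0)$ a unit vector. Write $f_{\le a}$ for the Taylor polynomial of degree $\lfloor a\rfloor$, and $\varrho$ for the distance to $Z$. Unless stated otherwise, constants are uniform over the family.

The family **satisfies $(H_n)$** if:

- (a) the coefficients of $f_{\le(1+\sigma)n}$ and $C_{\le\sigma n}$ are bounded;
- (b) $|f-f_{\le(1+\sigma)n}|\lesssim|t|^n$;
- (c) with $\perp$ denoting the component orthogonal to $V(t):=\mathbb C\cdot C_{\le\sigma n}(t)$,
$$|\Phi|\lesssim(\varrho+|t|^n)^{k+1/2}\quad\text{and}\quad|\Phi^\perp|\lesssim(\varrho+|t|^n)^{k+1/2+\sigma}.$$

The condition $(H_n)$ implies $(H_{n'})$ for $n'\le n$. By Lemma 5.1, a single flat point satisfies it for every $n$.

The family is **bounded** if it satisfies $(H_{n_0})$, the spinors are defined on a cylinder of fixed size, and the following are bounded: $|C(0)|^{-1}$, the $C^{K+3}$ norm of $f$, and the conormal derivatives of $\Phi$ up to order $K$. The metrics and twisting connections are always assumed to be bounded in $C^{K+3}$, with the metrics uniformly positive.

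Assume $(H_n)$, and work in the adapted chart of the polynomial curve
$$\Gamma(t):=x_0+(t,f_{\le(1+\sigma)n}(t)).$$
In this chart $Z=\{z=v(t)\}$, with $|v|\lesssim|t|^n$ and $\varrho\asymp|z-v|$. By (b) and interpolation, the $t$–coordinates and the trivialisations of the charts of $\Gamma$ and $Z$ differ by $O(|t|^{n/2})$. So (c) has the same meaning in both.

For an individual member of the family, the two curves agree to order $(1+\sigma)n$. Lemma 5.1 therefore gives, with *non-uniform* constants and for $r\gg|t|^n$,
$$v=O(|t|^{(1+\sigma)n}),\qquad\Phi=(z-v)^{k+1/2}t^\ell C+O(r^{k+1}). \tag{5.2}$$

The bounds in (b) and (c) extend to derivatives at a small cost. Let $|t|\lesssim R$ and $d=R^n\le d_1$, and consider the region $\varrho\lesssim d_1$. On a cube of side $\delta$, every function $u$ satisfies
$$|\partial^au|\lesssim\delta^{-a}\sup|u|+\delta^{K-a}\|u\|_{C^K}.$$
Apply this in the coordinates $(t,\log(z-v))$, with $\delta$ a small power of $d$. It shows that any fixed number of derivatives of $v$, $\Phi$, and $\Phi^\perp$ in these coordinates are bounded by
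$$d^{1-\varepsilon'},\qquad d_1^{k+1/2}d^{-\varepsilon'},\qquad d_1^{k+1/2+\sigma}d^{-\varepsilon'}, \tag{5.3}$$
respectively. Here $\varepsilon'>0$ is as small as desired if $K$ and $n_0$ are large. The number of derivatives for which this is used below is an absolute constant.

### 5.2 Approximation by solutions of a linear problem

Fix a cut-off function $\beta$ which vanishes on a sufficiently long interval starting at $0$ and equals one near infinity. Set $\beta_R:=\beta(r/R^n)$. On $\Omega_{4R}$, the spinor $\beta_R\Phi$ can be regarded as branched along $\Gamma$.

**Proposition 5.4.** *Suppose that a bounded family satisfies $(H_n)$ with $n\ge n_0$. Set $\delta_R:=R^{s+\varepsilon n/2}$. For every small $R$ there is a solution $\Psi_R\in E^0_V(\Omega_{2R})$ of $D\Psi_R=0$, branched along $\Gamma$, such that:*

1. *$\|\Psi_R-\beta_R\Phi\|_{L^2(\Omega_{2R})}+\|\Psi_R-\Psi_{R/2}\|_{L^2(\Omega_R)}\lesssim\delta_R$;*
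2. *$|\Psi_R-\Phi|\lesssim\delta_Rr^{-1/2}$ wherever $r\gtrsim R^{(1-\sigma)n}$;*
3. *$|\operatorname{res}\Psi_R|\lesssim R^n$.*

*Proof.* Set $d:=R^n$. Let $\mathcal C$ be the Cauchy transform in $z$, so that $\partial_{\bar z}\mathcal C=1$. Define
$$\zeta:=z^{-1/2}\,\mathcal C\big(z^{1/2}(\partial_{\bar z}\beta_R)\Phi\big),\qquad a:=\operatorname{res}\zeta,\qquad\Phi':=\beta_R\Phi-\zeta+z^{-1/2}a^\perp .$$
Then $\Phi'\in E^0_V$. The terms involving $\mathring D$ cancel, leaving
$$D\Phi'=[P,\beta_R]\Phi-P\zeta+P(z^{-1/2}a^\perp).$$

The projection $\perp$ is complex linear and depends only on $t$. Hence it commutes with $\mathcal C$, and (c) gives
$$|\zeta|\lesssim d^{k+1}r^{-1/2}\min\{1,d/r\},\qquad|a|\lesssim d^{k+1},\qquad|a^\perp|\lesssim d^{k+1+\sigma}.$$
In particular, $\zeta$, $[P,\beta_R]\Phi$, and $(\beta_R-\beta_{R/2})\Phi$ have $L^2$ norm $\lesssim d^{k+3/2}$.

By (5.3), these bounds hold for a fixed number of conormal derivatives along $\Gamma$, up to a factor $d^{-\varepsilon/4}$. Thus $D\Phi'=O(d^{k+1+\sigma-\varepsilon/4})$ in a conormal Sobolev norm of fixed high order.

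Set $\Psi_R:=\Phi'-GD\Phi'$, with $G$ from Lemma 2.4 after rescaling. The rescaling costs a fixed power of $R^{-1}$, which is at most $d^{-\varepsilon/4}$. By Lemma 2.2 and Sobolev embedding, $|GD\Phi'|\lesssim\delta_Rr^{-1/2}$. All three assertions follow. ∎

### 5.3 Improvement of flatness

**Proposition 5.5.** *In the situation of Proposition 5.4:*

1. *There is a constant $c_k'$, depending only on $k$, such that if the metrics and twisting connections are bounded in $C^m$ and $s(n)\le m-c_k'$, then the family satisfies $(H_{(1+\varepsilon)n})$.*
2. *If $n$ is irrational and $a<s(n)$, then every member satisfies $\partial_t^a\operatorname{res}\Psi_R(0)\to0$ as $R\to0$ along any dyadic sequence.*

*Proof.* Part (2) concerns a single member, for which the hypothesis of (1) holds automatically. So assume this hypothesis throughout. Set $d:=|t|^n$ and $r_1:=d^{1-\sigma}$. The choice of $\sigma$ gives
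$$r_1^{k+3/2}d^{-\varepsilon}=|t|^s .$$

**Step 1.** *A uniform expansion on the surface $r=r_1$.*

Expand $\Psi_R$ as in Lemma 2.4 (3), with coefficients $\psi^R_{bc}$. Apply that lemma, rescaled, to $\Psi_R-\Psi_{R/2}$. Since $\varepsilon n_0$ is large, Proposition 5.4 (1) gives
$$|\partial_t^a(\psi^R_{bc}-\psi_{bc}^{R/2})|\lesssim R^{s+2-a}\qquad\text{for }a\le s+1\text{ and }|t|\le R/2 .$$
The remainders differ by $O(Rr^{k+3/2})$.

Sum over dyadic scales. The Taylor polynomials in $t$ of $\psi^R_{bc}$, of degree $\lfloor s\rfloor$, converge to polynomials $\psi_{bc}$ whose coefficients are bounded functions of $\theta$. Moreover, $\psi^R_{bc}=\psi_{bc}+O(R^s)$ for $|t|\le R$. Take $R\asymp|t|$ and use Proposition 5.4 (2). This gives, uniformly on $r=r_1$,
$$r^{1/2}\Phi=\sum r^b(\log r)^c\,\psi_{bc}(t,\theta)+O(|t|^s). \tag{5.6}$$

**Step 2.** *Identification of the coefficients.*

By (5.2), every member satisfies, on the same surface and with a non-uniform constant,
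$$r^{1/2}\Phi=r^{1/2}(z-v)^{k+1/2}t^\ell C+O(|t|^s). \tag{5.7}$$
For either sign of $t$, both right-hand sides are, modulo $O(|t|^s)$, finite sums of terms $|t|^\alpha(\log|t|)^c$ times functions of $\theta$. Such expansions are unique. Hence the two agree term by term, and the coefficients in (5.7) with $\alpha<s$ are uniformly bounded.

The Fourier mode $e^{-i\theta/2}$ of (5.7) is a multiple of $v^{k+1}t^\ell C$, which is $O(|t|^s)$ by (5.2). If $n$ is irrational, the exponents $a+b(1-\sigma)n$ in (5.6) are distinct. So this mode of $\psi_{00}$ vanishes. This proves (2).

The modes $e^{i(k+1/2)\theta}$ and $e^{i(k-1/2)\theta}$ of (5.7) are $r_1^{k+1}t^\ell C$ and $-(k+\frac12)r_1^kt^\ell vC$. Therefore the Taylor coefficients of $C$ and of $vC$ are bounded in orders less than
$$((k+2)\sigma-\varepsilon)n-\ell\qquad\text{and}\qquad(1+(k+1)\sigma-\varepsilon)n-\ell,$$
respectively. Since $v=O(|t|^n)$ and $|C(0)|\gtrsim1$, the second bound also holds for $v$, and hence for $f$.

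Set $n':=(1+\varepsilon)n$. Because $k\ge1$ and $\ell\le\varepsilon n$, these two orders exceed $\sigma n'$ and $(1+\sigma)n'$. This proves (a) for $n'$.

Let $\hat C$ and $\hat v$ be the Taylor polynomials formed by the bounded coefficients just found. Substituting them for $C$ and $v$ does not change the expansion of (5.7). So (5.6) becomes the *uniform* estimate
$$\Phi=(z-\hat v)^{k+1/2}t^\ell\hat C+O(|t|^sr_1^{-1/2})\qquad\text{on }r=r_1 . \tag{5.8}$$

**Step 3.** *Passing to the inside of the surface.*

Fix a small $t\neq0$. Set $w:=z-v$ and $\eta:=v-\hat v$. Both $v$ and $\eta$ are $O(d)$, which is much smaller than $r_1$. The function $U:=w^{-1/2}\Phi$ is single-valued and bounded on the disc $r\le r_1$. By (2.1) and (5.3) with $d_1=r_1$,
$$|\partial_{\bar z}U|\lesssim r_1^{k+3/2}d^{-\varepsilon}|w|^{-3/2}=|t|^s|w|^{-3/2}.$$
By (5.8), on the boundary circle
$$U=\sum_{p\ge0}\binom{k+1/2}{p}\eta^pw^{k-p}\,t^\ell\hat C+O(|t|^s/r_1).$$

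Stokes' theorem, applied to $\oint U\,dz$, isolates the term $p=k+1$ and gives $|\eta|^{k+1}|t|^\ell\lesssim|t|^s$. Since $\sigma-2\varepsilon=(k+1)\varepsilon$,
$$|\eta|\lesssim d':=|t|^{n'}.$$
This proves (b) for $n'$.

For $r\le r_1/2$, the Cauchy–Pompeiu formula gives
$$\Phi=\sum_{p\le k}\binom{k+1/2}{p}\eta^pw^{k+1/2-p}\,t^\ell\hat C+O\big(|t|^sr_1^{-1}|w|^{1/2}+|t|^s\big).$$
The sum lies in $\mathbb C\cdot\hat C$ and is $O((|w|+d')^{k+1/2})$. Moreover,
$$|t|^s/r_1=d^{k+2\sigma-\varepsilon}\le(d')^{k+\sigma},\qquad|t|^s\le(d')^{k+1},\qquad|\hat C-C_{\le\sigma n'}|\lesssim(d')^\sigma .$$
This proves (c) for $n'$ on $r\le r_1/2$.

For $r\ge r_1/2$ one has $\varrho\gg d$. There (c) for $n'$ follows from (c) for $n$, because $|C_{\le\sigma n'}-C_{\le\sigma n}|\lesssim d^\sigma$. ∎

### 5.4 Generic absence of flat points

*Proof of Theorem 1.2 and of its spin version.* The proof has four steps.

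**Step 1.** *Reduction to a bounded family.*

Every flat point satisfies (2.5) for some $\nu$. For each $\nu$, fix $h$ as in Lemma 3.4. Take a countable supply of coordinate balls, obtained from a countable atlas by rational affine changes. Every flat point lies in the inner half of one of these balls in which $g(x_0)$ is nearly Euclidean and $f'(0)$ is nearly zero. Here "nearly" means that $h$, expressed in the linearisation of the adapted chart, still has the property in Lemma 3.4 (2), with room to spare.

Flat points therefore fall into countably many classes. A class is specified by $\nu$, the ball, $k$, $\ell$, and an integer bound for the constants in (2.5) and in the definition of a bounded family.

Fix a class. Let $\mathcal W$ be the set of families $(\mathbf p_y)_{y\in Y}$ for which some $\mathbf p_y$ has a flat point in this class. It suffices to show that $\mathcal W$ is nowhere dense. Suppose, to the contrary, that it is dense in a neighbourhood $\mathcal U$ of some family.

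For $m\in\mathbb N$ and $\rho>0$, perturb every metric of a family by
$$g^0\mapsto g:=g^0+\rho^m\chi_0\,h(\cdot/\rho),$$
keeping the twisting connection fixed. Here $\chi_0$ is supported in the ball and equals one on a neighbourhood of its closed inner half. This operation is a local homeomorphism of the space of families. If $m$ is large, it moves the given family within $\mathcal U$ for all small $\rho$.

Consequently, along a sequence $\rho\to0$, there are parameters $\mathbf p^0$, bounded in $C^\infty$, whose perturbations $\mathbf p$ have a flat point in the class. The $\mathbf p$ are bounded in $C^m$. By iterating Proposition 5.5 (1), this family of flat points satisfies $(H_n)$ for an irrational $n$ with
$$s=s(n)\ge(1+\varepsilon/2)m .$$
Set
$$M:=m+\nu+4,\qquad\Pi:=\prod_\alpha(\partial_t^2+\omega_\alpha^2)^{\nu+1},$$
where the $\omega_\alpha$ are the frequencies of $h$ along the limiting tangent line, after passing to a subsequence. Take $m$ so large that $M+\deg\Pi<s$ and $n>\nu+1$. One more lower bound on $m$ is imposed in Step 4.

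**Step 2.** *Comparison with the unperturbed operator.*

Let $D$ and $D^0$ be the Dirac operators of $\mathbf p$ and $\mathbf p^0$, each written in its own adapted chart of $\Gamma$. In both charts, normalise $t$ by means of $g^0$. Let $L\geq 4$ be a power of two, and let $M\le a<s$.

Suppose that $\rho$ is small in terms of $L$. At all scales $R\le L\rho$, the rescaled operator $D$ is then close to $D_0$ in any fixed norm. Lemma 2.4 and Proposition 5.4 (1) give $|\partial_t^a\operatorname{res}(\Psi_R-\Psi_{R/2})(0)|\lesssim R^{s-a}$. Summing over these scales and using Proposition 5.5 (2),
$$|\partial_t^a\operatorname{res}\Psi_{L\rho}(0)|\lesssim1 . \tag{5.9}$$

At a scale $R\ge\rho$, the rescaled difference $D-D^0$ is a conormal operator with coefficients $O(\rho^m(R/\rho)^3)$. Let $G^0$ be the rescaled right inverse of $D^0$, and set
$$\Psi^0_R:=\Psi_R-G^0D^0\Psi_R,\qquad\mu:=\rho^m\|\Phi\|_\rho\gtrsim\rho^{m+\nu}.$$
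Then $D^0\Psi^0_R=0$ on $\Omega_R$. By (2.5) and Lemma 2.4,
$$\|\Psi_R-\Psi_R^0\|_R\lesssim\mu(R/\rho)^{\nu+3}. \tag{5.10}$$
The coefficients of $D^0$ are bounded in $C^\infty$. So Lemma 2.4 applies to $\Psi^0_R-\Psi^0_{R/2}$ at every dyadic scale between $L\rho$ and a fixed radius. Summing over these scales,
$$|\partial_t^a\operatorname{res}\Psi^0_{L\rho}(0)|\lesssim1+\sum_{R\ge L\rho}R^{1/2-a}\mu(R/\rho)^{\nu+3}\lesssim1+\mu\rho^{1/2-a}L^{\nu+4-a}. \tag{5.11}$$

**Step 3.** *Blow-up at the scale $\rho$.*

By Lemma 2.4, along a subsequence and for every $L$, the limits
$$\Psi:=\lim\|\Phi\|_\rho^{-1}\Psi_{L\rho}(\rho\,\cdot),\qquad\xi_L:=\lim\mu^{-1}(\Psi_{L\rho}-\Psi^0_{L\rho})(\rho\,\cdot)$$
exist locally in $H_b^\infty$, and the residues converge smoothly. By Proposition 5.4 and (2.5), $\Psi$ is non-zero, is independent of $L$, has zero residue, and satisfies $\|\Psi\|_L\lesssim L^\nu$. Hence Lemma 3.4 applies to it.

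The rescaled unperturbed data converge to the flat model, and the phases of $h$ may be assumed to converge. Therefore $\rho^{-m}$ times the rescaled operator $D-D^0$ converges to
$$\dot D=D_h+[\mathcal L,D_0].$$
Here $\mathcal L=\nabla_{x\dot e_1+y\dot e_2}+(\text{order zero})$ is the variation of the adapted chart. Since the chart depends pointwise on the metric, the coefficients of $\dot D$ are combinations of $\cos\omega_\alpha t$ and $\sin\omega_\alpha t$, multiplied by functions of $z$ of at most linear growth.

The residue of $\xi_L$ lies in a constant line. By (5.9), (5.10), and (5.11),
$$D_0\xi_L=-\dot D\Psi,\qquad\|\xi_L\|_L\lesssim L^{\nu+3},\qquad|\partial_t^a\operatorname{res}\xi_L(0)|\lesssim L^{\nu+4-a}\quad(M\le a<s). \tag{5.12}$$

**Step 4.** *The contradiction.*

By Lemma 3.4 (1), $\Pi$ annihilates $\dot D\Psi$. Thus $D_0\Pi\xi_L=0$. Interior estimates at unit scale give $\|\Pi\xi_L\|_{L/2}\lesssim L^c$. Here and below, $c$ denotes exponents which are independent of $m$. Lemma 2.4 at the scale $L$ then gives
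$$|\Pi\,\partial_t^M\operatorname{res}\xi_L|\lesssim L^{c-M}\qquad\text{for }|t|\le L/4 .$$
Regard this as an ordinary differential equation for $\partial_t^M\operatorname{res}\xi_L$. Its initial data are controlled by (5.12), and the solutions of the homogeneous equation grow at most like $|t|^\nu$. Hence
$$|\partial_t^M\operatorname{res}\xi_L|\lesssim L^{c-M}\qquad\text{for }|t|\le L/4 .$$
Take $m$ so large that $M>c$.

Let $\kappa\in\mathcal K$, and write $\kappa=\partial_t^M\kappa_1$ with $\kappa_1\in\mathcal K$. Set $\kappa_L:=\partial_t^M(\chi_L\kappa_1)$, where $\chi_L$ is a cut-off function supported in $\Omega_{L/4}$ and equal to one on $\Omega_{L/8}$. By Green's formula,
$$\langle D_0\xi_L,\kappa_L\rangle_{L^2}=\langle\xi_L,D_0\kappa_L\rangle_{L^2}-2\pi\int\langle j\operatorname{res}\xi_L,\operatorname{res}\kappa_L\rangle\,dt .$$
As $L\to\infty$, the first term on the right tends to zero because $\kappa_1$ decays rapidly. The second tends to zero after $M$ integrations by parts. Therefore $\langle\dot D\Psi,\kappa\rangle_{L^2}=0$.

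The vector field in $\mathcal L$ vanishes on the axis. So $\mathcal L\Psi$ has zero residue, and $[\mathcal L,D_0]\Psi=-D_0\mathcal L\Psi$ is orthogonal to $\kappa$. Formula (3.1) remains valid here, because $|\Psi||\kappa|$ is bounded near the axis and decays rapidly at infinity. Hence
$$\int\langle h,T_{\Psi,\kappa}\rangle=0\qquad\text{for every }\kappa\in\mathcal K .$$
This contradicts Lemma 3.4 (2) and proves Theorem 1.2.

Only the metric was perturbed, so the same proof applies over $\mathbf{Met}$. Together with Section 4.2, this proves Theorem 1.3. ∎
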